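\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\wt{{\rm wt}\,}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\tr{{\rm tr}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\1{{\bf 1}}
\def\CC{{\mathcal C}}
\def\MM{{\mathcal M}}
\def\bt{\boxtimes}
\def\pf{\noindent{\bf Proof: \,}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{center}
{\Large{\bf Projective covers and $g$-rationality of vertex operator algebras}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper concerns the assertion of Dong and Jiang that a simple vertex
operator algebra $V$ with an automorphism $g$ of finite order is
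$g$-rational exactly when $A_g(V)$ is semisimple and all irreducible
admissible $g$-twisted modules are ordinary. A short proof is given for
every $g$ under the additional hypotheses that $V$ is $C_2$-cofinite,
self-dual and of CFT type. The assertion is not proved here at full
strength. An example shows that the original argument has a gap, and the
general case is reduced to the irreducibility of Verma type modules.
\end{abstract}

\section{Introduction}

This paper is about the relation between the twisted modules of a vertex
operator algebra $V$ and the associative algebra $A_g(V)$ of \cite{DLM2},
where $g$ is an automorphism of finite order. The main result is that
semisimplicity of $A_g(V)$ implies $g$-rationality when $V$ is
{\em strongly finite}, that is, simple, self-dual, $C_2$-cofinite and of
CFT type.

Dong, Li and Mason \cite{DLM2} showed that a $g$-rational $V$ has a
semisimple $A_g(V)$ and that its irreducible admissible $g$-twisted modules
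are ordinary. The main theorem of Dong and Jiang \cite[Theorem 6.7]{DJ1}
asserts the converse for every simple $V$. (We use the numbering of the
arXiv versions of \cite{DJ1} and \cite{DJ2}.) {\em Our result falls short
of that statement, since it has three more hypotheses on $V$.} However, the
proof in \cite{DJ1} is incomplete. Its key step, the irreducibility of
Verma type modules, is taken from \cite{DJ2}. Example \ref{ex} gives a
non-simple vertex operator algebra which has all the properties used in
that step and for which the conclusion is false. We know neither a complete
proof of the general statement, even for $g=1$, nor a counterexample.

For $g=1$ several cases have been settled by other methods. McRae
\cite{Mc2} proved the strongly finite case by means of two-point functions
in genus one and pseudo-traces. Self-duality can be removed from his result
by combining \cite{WY} with \cite{Liu}, as explained in \cite{GK}. Gibney
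and Krashen \cite{GK} treated simple, finitely strongly generated algebras
of CFT type with $C_1$-cofinite irreducible modules, again using two-point
functions. Dong, Gao, Ren and Zhu \cite{DGRZ} showed that a simple,
finitely strongly generated $V$ of CFT type is $C_2$-cofinite once $A(V)$
is finite dimensional. All of these results put their hypothesis on the
untwisted algebra $A(V)$, about which we assume no semisimplicity. For
general $g$, Dong and Nagatomo \cite{DN} settled the case in which all
irreducible $g$-twisted modules have the same lowest weight.

The main idea is McRae's \cite{Mc2}. If the lowest weight space of a
projective cover is semisimple, and the cover contains a copy of its simple
quotient with that lowest weight, then the cover is simple. We apply this
to modules for the fixed point subalgebra $V^0$, in three steps.

We first show that the module category of a strongly finite vertex operator
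algebra is rigid. This theorem is due to McRae \cite{Mc3}. We include a
short proof, which combines a reduction from \cite{Mc2} with the counting
argument of Etingof and Penneys \cite{EP}. We next show that each simple
module is the socle of its projective cover. This too is known, as a
consequence of \cite{Mc2} and \cite{Mc3}, and it is here that the earlier
proofs need two-point functions. As in \cite{GK}, the obstruction is an
invertible module whose powers form a simple current extension. We remove
the obstruction by applying the existence theorem for twisted modules of
\cite{DLM3} inside the tensor square of that extension. Thus the only input
from genus one is a classical consequence of the theory of one-point
functions. Finally we embed projective covers of $V^0$-modules into
$g$-twisted $V$-modules, where $A_g(V)$ acts. As far as we know, the
shortcut in the second step, the third step and Example \ref{ex} are new.
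No result of \cite{DJ1} or \cite{DJ2} is used.

\section{The associative algebra $A_g(V)$}

Let $(V,Y,\1,\omega)$ be a vertex operator algebra and $g$ an automorphism
of order $T$. For $r\in\Z/T\Z$ let $V^r$ be the eigenspace of $g$ with
eigenvalue $e^{-2\pi ir/T}$. Recall that $V$ is of {\em CFT type} if
$V_n=0$ for $n<0$ and $V_0=\C\1$. It is {\em $C_2$-cofinite} if the span
$C_2(V)$ of all $u_{-2}v$ has finite codimension, and {\em self-dual} if it
is isomorphic to its contragredient module. We write $\Z_+$ for the
nonnegative integers.

\begin{definition}
A {\em weak $g-$twisted $V$-module} is a space $M$ with operators $u_p$,
for $u\in V^r$ and $p\in\frac rT+\Z$, depending linearly on $u$, such that
$u_pw=0$ for $p\gg0$, $\1_p=\delta_{p,-1}$, and
\begin{equation}\label{jac}
\sum_{j\ge0}\binom pj(u_{l+j}v)_{p+q-j}
=\sum_{j\ge0}(-1)^j\binom lj
\left(u_{p+l-j}v_{q+j}-(-1)^lv_{q+l-j}u_{p+j}\right)
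\end{equation}
for $v\in V^s$, $q\in\frac sT+\Z$ and $l\in\Z$. The {\em degree} of $u_p$
is $\wt u-p-1$. The module is {\em admissible} if it has a grading
$M=\bigoplus_{n\in\frac1T\Z_+}M(n)$ compatible with these degrees. It is
{\em ordinary} if it is a direct sum of finite dimensional
$L(0)$-eigenspaces $M_\lambda$ and, for each $\lambda$,
$M_{\lambda+n/T}=0$ for all integers $n\ll0$. The algebra $V$ is
{\em $g$-rational} if every admissible $g$-twisted module is a direct sum
of irreducible ones.
\end{definition}

We use two standard consequences of associativity (see \cite{DM} and
\cite[Section 4.5]{LL}; the proofs are the same for twisted modules). The
submodule generated by a vector $w$ is spanned by the vectors $u_pw$. If
$V$ is simple, $0\ne u\in V^r$ and $w\ne0$, then $u_pw\ne0$ for some $p$.
In particular, for simple $V$ the classes $r$ with $V^r\ne0$ form a
subgroup of $\Z/T\Z$, so all $V^r$ are nonzero.

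Let $\Omega(M)$ be the space of vectors killed by all $u_p$ of negative
degree, and put $o(u)=u_{\wt u-1}$. Semisimple algebras are understood to
be finite dimensional. The following results are from \cite{DLM2}.

\begin{theorem}\label{tA}
There is an associative algebra $A_g(V)$, a quotient space of $V^0$ in
which the image of $\omega$ is central, with the following properties.

(1) For a weak $g$-twisted module $M$, the operators $o(u)$ with $u\in V^0$
make $\Omega(M)$ an $A_g(V)$-module.

(2) Each $A_g(V)$-module $U$ generates an admissible $g$-twisted module
$M(U)$, called the Verma type module, with $M(U)(0)=U$. Every
$A_g(V)$-map $U\to\Omega(M)$ extends uniquely to a $V$-map $M(U)\to M$.

(3) If $U$ is simple, then $M(U)$ has a unique irreducible quotient $L(U)$.
Up to a shift of grading, every irreducible admissible $g$-twisted module
has this form.

(4) The graded dual $M'$ of an admissible $g$-twisted module is an
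admissible $g^{-1}$-twisted module. The map $e^{L(1)}(-1)^{L(0)}$ induces
an anti-isomorphism from $A_g(V)$ to $A_{g^{-1}}(V)$, through which $M'(0)$
is the dual module $M(0)^*$.

(5) If $V$ is $g$-rational, then $A_g(V)$ is semisimple and all $L(U)$ are
ordinary.
\end{theorem}

The next lemma is the usual spanning argument.

\begin{lem}\label{lord}
Let $V$ be $C_2$-cofinite and of CFT type, and let $U$ be a finite
dimensional simple $A_g(V)$-module. Then $M(U)$ is ordinary.
\end{lem}

\pf Choose a finite set $E$ of homogeneous eigenvectors of $g$ spanning $V$
modulo $C_2(V)$. Put $M=M(U)$, and let $S$ be the sum of the spaces $a_pM$
with $a\in E$ and $a_p$ of positive degree. We show by induction on $\wt v$
that $v_pM\subseteq S$ whenever $v_p$ has positive degree.

It suffices to treat $v=a_{-2}b$ with $a,b$ homogeneous eigenvectors. Then
$a$, $b$ and all $a_jb$ with $j\ge-1$ have smaller weight than $v$. By
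(\ref{jac}) with $l=-2$, the vector $v_pw$ is a linear combination of
vectors $(a_jb)_qw$ with $j\ge-1$, $a_qb_{q'}w$ and $b_{q'}a_qw$. In each
term the total degree is that of $v_p$. So in each product one factor has
positive degree, and it can be moved to the left at the cost of terms
$(a_jb)_qw$ with $j\ge0$. The induction hypothesis now applies to every
term.

Thus $M(n)\subseteq S$ for $n>0$, and
$\dim M(n)\le|E|\sum_{m<n}\dim M(m)<\infty$. By Schur's lemma $L(0)$ is a
scalar $h$ on $U$, so it is $h+n$ on $M(n)$. \qed

\section{The tensor category $\CC(B)$}

In this section and the next, $B$ is a strongly finite vertex operator
algebra. Let $\CC=\CC(B)$ be the category of weak $B$-modules $X$ which are
direct sums of finite dimensional generalized $L(0)$-eigenspaces
$X_{[\lambda]}$ such that, for each $\lambda$, $X_{[\lambda+n]}=0$ for all
integers $n\ll0$. A simple object $X$ is ordinary, and we denote its lowest
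weight by $h(X)$. The weights of an indecomposable object lie in one coset
of $\Z$.

Parts (1) and (2) of the following theorem are proved in \cite{H} and
\cite{HLZ}. Part (3) comes from the symmetries of intertwining operators
and $B\cong B'$; see \cite{ALSW}.

\begin{theorem}\label{tC}
(1) The category $\CC$ is abelian and its objects have finite length. It
has finitely many simple objects $X$ up to isomorphism, and each has a
projective cover $P(X)$.

(2) The category $\CC$ is braided monoidal with unit $B$. Its product $\bt$
is right exact in each variable, and $\Hom(X\bt Y,Z)$ is the space of
logarithmic intertwining operators of type $\binom{Z}{X\,Y}$.

(3) The contragredient functor $X\mapsto X'$ is an anti-equivalence of
$\CC$, and $\Hom(Z\bt X,B)\cong\Hom(Z,X')$ naturally in $Z$ and $X$.
\end{theorem}

We suppress associativity and unit isomorphisms, and write
$R_{X,Y}:X\bt Y\to Y\bt X$ for the braiding. Since $B$ is simple, every
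nonzero morphism to $B$ is surjective. The first lemma is an argument
familiar from Morita theory.

\begin{lem}\label{ldesc}
Let $c:C\to B$ be surjective, and let $i:C\to Z$ satisfy $i\bt c=c\bt i$ as
morphisms $C\bt C\to Z$. Then $i$ factors through $c$.
\end{lem}

\pf Let $k$ be the inclusion of $\ker c$. Then
$ik\circ(1\bt c)=ik\bt c=ck\bt i=0$. As $1\bt c$ is surjective, $ik=0$.
\qed

\medskip
Fix an object $X$, and let $e:X'\bt X\to B$ correspond to the identity of
$X'$. By Theorem \ref{tC} (3),
\begin{equation}\label{nondeg}
\begin{array}{l}
f:Z\to X\ \mbox{ is determined by }\ e(1\bt f),\\
f:Z\to X'\ \mbox{ is determined by }\ e(f\bt1).
\end{array}
\end{equation}
Put $\varepsilon=eR_{X,X'}:X\bt X'\to B$. The next proof adapts the
counting argument of \cite{EP}.

\begin{lem}\label{lcount}
If $\iota:K\to X'\bt X$ satisfies $(\varepsilon\bt1_X)(1_X\bt\iota)=0$,
then $e\iota=0$.
\end{lem}

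\pf Suppose that $e\iota\ne0$, so that $e\iota$ is surjective. Let $n\ge2$
and $Y=X^{\bt(n-1)}$. For $f\in\End(X\bt Y)$ define
$$\tr(f)=(e\bt1_Y)(1_{X'}\bt f)(\iota\bt1_Y):\ K\bt Y\to Y.$$
For $a,b\in\End(Y)$ we have
\begin{equation}\label{trace}
\tr(1\bt a)=a\circ(e\iota\bt1_Y),\qquad
\tr\big((1\bt a)f(1\bt b)\big)=a\circ\tr(f)\circ(1_K\bt b).
\end{equation}
Since $e\iota\bt1_Y$ is surjective, the subalgebra $H=1_X\bt\End(Y)$ is
isomorphic to $\End(Y)$, and $\tr$ is injective on $H$.

Let $s_k$ be $R_{X,X}^{-1}$ acting on the factors $k$ and $k+1$ of
$X^{\bt n}$. Then $s_k^{\pm1}\in H$ for $k\ge2$. Naturality and the hexagon
axiom give
$(\iota\bt1)R_{X,K}=(1\bt R_{X,X})(R_{X,X'}\bt1)(1\bt\iota)$, and hence
$$(e\bt1)(1\bt R_{X,X}^{-1})(\iota\bt1)R_{X,K}
=(\varepsilon\bt1)(1\bt\iota)=0.$$
So $\tr(s_1)=0$, and $\tr$ vanishes on $Hs_1H$ by (\ref{trace}).

Put $t_0=1$ and $t_j=s_1s_2\cdots s_j$ for $0<j<n$. The braid relations
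give $t_js_k=s_{k+1}t_j$ for $k<j$. Therefore
$$t_jt_l^{-1}=(s_2\cdots s_{l+1})^{-1}t_j\in Hs_1H\qquad(0\le l<j).$$
If $\sum_{j\ge l}f_jt_j=0$ with $f_j\in H$, then multiplying on the right
by $t_l^{-1}$ and applying $\tr$ gives $f_l=0$. So the sum of the $n$
spaces $Ht_j$ is direct, and
$\dim\End(X^{\bt n})\ge n\dim\End(X^{\bt(n-1)})$. Since $X\ne0$, we obtain
$\dim\End(X^{\bt n})\ge n!$ for all $n$.

On the other hand, let $N$ be the largest length of $X\bt S$ for $S$
simple. By right exactness $X^{\bt n}$ has length at most $N^n$, so
$\dim\End(X^{\bt n})\le N^{2n}$. This is a contradiction. \qed

\medskip
We now obtain the rigidity theorem of \cite{Mc3}.

\begin{theorem}\label{trigid}
The category $\CC$ is rigid.
\end{theorem}

\pf Put $D=X'\bt X$ and $\beta=e(1\bt\varepsilon\bt1):D\bt D\to B$. Let
$m:D\to D'$ and $u:B\to D'$ correspond to $\beta$ and $e$ under Theorem
\ref{tC} (3). Choose $\iota:K\to D$ whose transpose $\iota':D'\to K'$ is a
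cokernel of $m$. The equation $\iota'm=0$ means $\beta(1_D\bt\iota)=0$, so
$(\varepsilon\bt1)(1\bt\iota)=0$ by (\ref{nondeg}). Lemma \ref{lcount}
gives $e\iota=0$, that is, $\iota'u=0$.

Thus $u$ maps into the image of $m$. The fiber product $C$ of $u$ and $m$
therefore comes with a surjection $c:C\to B$ and a morphism $i_0:C\to D$
such that $mi_0=uc$. Equivalently,
\begin{equation}\label{lift}
\beta(i_0\bt1_D)=c\bt e.
\end{equation}
By naturality and the two hexagon axioms,
$$\beta=(\varepsilon\bt e)(R_{X',X\bt X'}\bt1)
=(e\bt e)(R_{X\bt X',X'}\bt1)(R_{X',X}\bt1\bt1).$$
Put $i=R_{X',X}\,i_0:C\to X\bt X'$. The left side of (\ref{lift}) is then
$(e\bt e)(1\bt i\bt1)(R_{C,X'}\bt1)$, and the right side is
$e(1\bt c\bt1)(R_{C,X'}\bt1)$. Hence
$(e\bt e)(1\bt i\bt1)=e(1\bt c\bt1)$. The two parts of (\ref{nondeg}) now
give
\begin{equation}\label{zig}
(1_X\bt e)(i\bt1_X)=c\bt1_X,\qquad
(e\bt1_{X'})(1_{X'}\bt i)=1_{X'}\bt c.
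\end{equation}
Consequently $c\bt i=(1\bt e\bt1)(i\bt i)=i\bt c$. By Lemma \ref{ldesc},
$i=\bar\imath c$ for some $\bar\imath:B\to X\bt X'$. Cancelling the
surjections $c\bt1$ and $1\bt c$ in (\ref{zig}) shows that $e$ and
$\bar\imath$ make $X'$ a left dual of $X$. In a braided category a left
dual is also a right dual. \qed

\section{Properties of projective covers}

In this section we prove that $P(X)$ contains a copy of $X$. By Theorem
\ref{trigid}, $\CC$ is a braided finite tensor category. We need the
following known results.

\begin{theorem}\label{tknown}
(1) {\rm\cite[Sections 4.2, 6.1, 6.4]{EGNO}} In a braided finite tensor
category the tensor product is exact and projective objects are injective.
There is an invertible object $J$ such that the socle of $P(X)$ is
isomorphic to $J\bt X$ for every simple $X$.

(2) {\rm\cite[Section 3]{CKL}} Let $J\in\CC$ be invertible of order $d$,
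and suppose that all its powers $J^k$ have integral weights. Then the
$B$-module $\bigoplus_{k\in\Z/d\Z}J^k$ is a $\Z/d\Z$-graded vertex operator
superalgebra, possibly purely even. Each $J^k$ is even or odd, and the
products $J^k\bt J^l\to J^{k+l}$ are isomorphisms.

(3) {\rm\cite{ABD}} If $A$ is a $C_2$-cofinite vertex operator algebra of
CFT type and $X$ is an irreducible $A$-module, then the vectors $a_{-2}x$
span a subspace of finite codimension in $X$.

(4) {\rm\cite[Section 4.7]{FHL}, \cite[Theorem 2.10]{ADL}} The irreducible
$B\otimes B$-modules are the tensor products of two irreducible
$B$-modules. The fusion rules among them are the products of the
corresponding fusion rules for $B$.

(5) {\rm\cite[Theorem 9.1]{DLM3}} A simple $C_2$-cofinite vertex operator
algebra has an irreducible ordinary $\sigma$-twisted module for each
automorphism $\sigma$ of finite order.
\end{theorem}

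\begin{lem}\label{lJ}
Let $J\in\CC$ be invertible, and assume that $h(J\bt X)-h(X)\in\Z$ for
every simple $X$. Then $J\cong B$.
\end{lem}

\pf There are finitely many simple objects, so $J$ has finite order $d$.
By hypothesis all $J^k$ have integral weights. Inside the tensor square of
the superalgebra in Theorem \ref{tknown} (2), consider the subalgebra
$$W=\bigoplus_{k\in\Z/d\Z}J^k\otimes J^k.$$
It is purely even, so it is a vertex operator algebra. Its summands are
inequivalent irreducible $B\otimes B$-modules, so it is $C_2$-cofinite by
Theorem \ref{tknown} (3). A nonzero ideal contains some $J^k\otimes J^k$,
and multiplication by $J^{-k}\otimes J^{-k}$ shows that it contains
$B\otimes B$. Thus $W$ is simple.

Let $\sigma$ act on $J^k\otimes J^k$ as $e^{-2\pi ik/d}$. By Theorem
\ref{tknown} (5) there is a nonzero ordinary $\sigma$-twisted $W$-module.
It has finite length over the strongly finite algebra $B\otimes B$, so it
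contains an irreducible $B\otimes B$-submodule $X_1\otimes X_2$. The
vectors $v_pw$ with $v\in J\otimes J$ and $w\in X_1\otimes X_2$ span a
$B\otimes B$-submodule, which is nonzero because $W$ is simple. Let
$Y_1\otimes Y_2$ be an irreducible quotient of it. As $p\in\frac1d+\Z$,
\begin{equation}\label{shift}
h(Y_1)+h(Y_2)\in h(X_1)+h(X_2)-\frac1d+\Z.
\end{equation}
The twisted vertex operator induces a nonzero intertwining operator of type
$\binom{Y_1\otimes Y_2}{J\otimes J\ \ X_1\otimes X_2}$. By Theorem
\ref{tknown} (4), $\Hom(J\bt X_j,Y_j)\ne0$ for $j=1,2$. Since $J\bt X_j$ is
simple, $Y_j\cong J\bt X_j$, and so $h(Y_j)-h(X_j)\in\Z$. Comparison with
(\ref{shift}) gives $d=1$. \qed

\begin{theorem}\label{tsoc}
For every simple $X\in\CC$, the socle of $P(X)$ is isomorphic to $X$.
\end{theorem}

\pf Take $J$ as in Theorem \ref{tknown} (1). Both $X$ and $J\bt X$ are
composition factors of the indecomposable module $P(X)$, so their lowest
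weights differ by an integer. By Lemma \ref{lJ}, $J\cong B$. \qed

\section{Twisted modules as $V^0$-modules}

Let $V$ be strongly finite and put $B=V^0$. Then $B$ is of CFT type, simple
by \cite{DM}, and $C_2$-cofinite by \cite{Mi}. A simple vertex operator
algebra of CFT type is self-dual exactly when $L(1)$ kills its weight one
space \cite{Li}, and $B$ inherits this property. So $B$ is strongly finite,
and Sections 3 and 4 apply to $\CC=\CC(B)$.

For $\sigma\in\langle g\rangle$, let $\MM_\sigma$ be the category of weak
$\sigma$-twisted $V$-modules which lie in $\CC$ as $B$-modules. By
\cite[Section 4]{Mc1}, the vertex operator makes $V$ a commutative
associative algebra in $\CC$, and the category of its module objects in
$\CC$ is $\bigoplus_{\sigma\in\langle g\rangle}\MM_\sigma$. This result
assumes neither semisimplicity nor rigidity.

For $X\in\CC$ let $F(X)$ be the component in $\MM_g$ of the free module
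$V\bt X$. Then $F$ is left adjoint to the restriction $\MM_g\to\CC$, and it
is exact because $\bt$ is. Let $\eta_X:X\to F(X)$ be the unit of the
adjunction. As a $B$-module, $F(X)$ is a direct summand of
$\bigoplus_rV^r\bt X$. The next lemma is well known.

\begin{lem}\label{linv}
Each $V^r$ is invertible in $\CC$, and each simple object of $\MM_g$ is a
semisimple $B$-module.
\end{lem}

\pf Let $\mu:V^r\bt V^{-r}\to B$ and $\nu:V^{-r}\bt V^r\to B$ be the
products. As $V$ is simple, $\mu$ is nonzero and hence surjective.
Associativity gives
$$\mu\bt1\bt1=1\bt\nu\bt1=1\bt1\bt\mu$$
on $V^r\bt V^{-r}\bt V^r\bt V^{-r}$. By Lemma \ref{ldesc} the identity of
$V^r\bt V^{-r}$ factors through $\mu$, so $\mu$ is an isomorphism.

If $L\in\MM_g$ is simple and $X$ is a simple $B$-submodule, then $L$ is a
quotient of $F(X)$. Each $V^r\bt X$ is simple, so $L$ is semisimple over
$B$. \qed

\begin{theorem}\label{tss}
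If $A_g(V)$ is semisimple, then every object of $\MM_g$ is a semisimple
$B$-module.
\end{theorem}

\pf Let $\mathcal S$ be the finite set of simple $B$-modules which occur as
composition factors of objects of $\MM_g$. It suffices to show that they
are all projective in $\CC$. Suppose not, and choose a non-projective
$X\in\mathcal S$ for which the real part of $h=h(X)$ is least. Put
$P=P(X)$.

We first embed $P$ in $F(P)$. By Lemma \ref{linv}, $X$ is a $B$-submodule
of a simple object of $\MM_g$. This inclusion factors through $\eta_X$, so
$\eta_X$ is injective. By Theorem \ref{tsoc} there is an isomorphism $j$
from $X$ onto the socle of $P$. Since $F$ is exact, $\eta_Pj=F(j)\eta_X$ is
injective. So $\eta_P$ is injective on the socle, and hence on $P$.

Next we bound the weights of $F(P)$. Each $V^r\bt P$ is indecomposable and
not simple, because $V^r$ is invertible. It therefore has no projective
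composition factor: such a factor would embed in it and, being injective,
would split off. Thus all $B$-composition factors of $F(P)$ are
non-projective members of $\mathcal S$. By the choice of $X$, every weight
of $F(P)$ has real part at least that of $h$.

It follows that $P_{[h]}\subseteq\Omega(F(P))$. The space $P_{[h]}$ is
stable under $o(u)$ for $u\in B$, so it is an $A_g(V)$-module by Theorem
\ref{tA} (1), and hence semisimple. Choose a simple submodule
$U\subseteq P_{[h]}$ with nonzero image under $P\to X$. The $B$-submodule
generated by $U$ maps onto $X$, so it equals the projective cover $P$. Its
component of weight $h$ is spanned by the spaces $o(u)U$, and therefore
$P_{[h]}=U$.

Now $j(X_{[h]})$ is a nonzero $A_g(V)$-submodule of $U$, so it equals $U$.
As $U$ generates $P$, we get $P=j(X)$. Thus $X$ is projective, a
contradiction. \qed

\section{$g$-rationality}

We now pass from $V^0$-modules to $g$-rationality. The first result holds
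for every vertex operator algebra. It separates out the reduction to Verma
type modules on which \cite{DJ1} and \cite{DJ2} are also based.

\begin{prop}\label{pred}
A vertex operator algebra $V$ is $g$-rational if and only if the following
three conditions hold.

(a) $A_g(V)$ is semisimple.

(b) Every irreducible admissible $g$-twisted $V$-module is ordinary.

(c) For each simple $A_g(V)$-module $U$, the $g$-twisted module $M(U)$ and
the $g^{-1}$-twisted module $M(U^*)$ are irreducible.
\end{prop}

\pf Assume (a)--(c), and let $U_1,\dots,U_s$ be the simple
$A_g(V)$-modules. Call an admissible module {\em pure} if it is a direct
sum of copies of the $L(U_i)$, all beginning in degree $0$. Graded
submodules and quotients of pure modules are pure, and a pure module is
generated by its degree $0$ subspace.

By (b), $L(U_i)$ has finite dimensional homogeneous subspaces, so $L(U_i)'$
is irreducible. By (c), $M(U_i)=L(U_i)$ and $M(U_i^*)\cong L(U_i)'$. By
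(a), any $A_g(V)$-module has the form $Z=\bigoplus_iU_i\otimes Z_i$ for
vector spaces $Z_i$. Then both
$$M(Z)=\bigoplus_iL(U_i)\otimes Z_i\qquad\mbox{and}\qquad
M(Z^*)'=\bigoplus_iL(U_i)\otimes Z_i^{**}$$
are pure.

Let $W$ be an admissible $g$-twisted module and put $Z=W(0)$. The submodule
$W^0$ generated by $Z$ is a quotient of $M(Z)$, so it is pure. Transposing
$M(Z^*)\to W'$ gives a graded $V$-map $\pi:W\to M(Z^*)'$ which is injective
on $Z$. Its image is pure, hence generated by $\pi(Z)$, so
$W=W^0+\ker\pi$. The sum is direct, since $W^0\cap\ker\pi$ is pure and
vanishes in degree $0$. Now lower the grading of $\ker\pi$ by $1/T$ and
repeat. Each $W(n)$ is exhausted after finitely many steps, so $W$ is
completely reducible.

Conversely, let $V$ be $g$-rational. Theorem \ref{tA} (5) gives (a) and
(b). The module $M(U)$ is completely reducible and generated by
$M(U)(0)=U$, so it is irreducible. A graded submodule of $M(U^*)'$ which
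vanishes in degree $0$ annihilates the generating subspace $U^*$, so it is
zero. Hence the completely reducible module $M(U^*)'$, whose degree $0$
subspace is $U$, is irreducible. Then $M(U^*)$ is irreducible too. \qed

\begin{prop}\label{pverma}
Let $V$ be strongly finite with $A_g(V)$ semisimple. Then $M(U)$ is
irreducible for every simple $A_g(V)$-module $U$.
\end{prop}

\pf By Lemma \ref{lord}, $M=M(U)$ lies in $\MM_g$, so it is a semisimple
$V^0$-module by Theorem \ref{tss}. It is spanned by the vectors $u_pw$ with
$w\in U$, and for $u\in V^r$ the degree of $u_p$ lies in $-\frac rT+\Z$. So
$M^0=\bigoplus_{n\in\Z_+}M(n)$ is generated over $V^0$ by its lowest weight
space $U$. Since $M^0$ is semisimple and $U$ is simple, $M^0$ is an
irreducible $V^0$-module.

A nonzero $V$-submodule of $M$ contains a nonzero $w\in M(n)$ for some $n$.
Take $r$ with $n\in\frac rT+\Z$ and $0\ne u\in V^r$. Some $u_pw$ is
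nonzero, and it lies in $M^0$. So the submodule contains $M^0$, hence $U$,
and it equals $M$. \qed

\medskip
We can now prove the main theorem.

\begin{theorem}\label{tmain}
Let $V$ be a simple, self-dual, $C_2$-cofinite vertex operator algebra of
CFT type, and let $g$ be any automorphism of finite order. Then $V$ is
$g$-rational if and only if $A_g(V)$ is semisimple. In that case every
irreducible admissible $g$-twisted $V$-module is ordinary.
\end{theorem}

\pf Suppose that $A_g(V)$ is semisimple. So is $A_{g^{-1}}(V)$, by Theorem
\ref{tA} (4). Lemma \ref{lord} gives condition (b) of Proposition
\ref{pred}, and Proposition \ref{pverma} for $g$ and $g^{-1}$ gives
condition (c). So $V$ is $g$-rational. The remaining assertions are Theorem
\ref{tA} (5). \qed

\medskip
Finally we explain why the argument of \cite{DJ1} does not give the general
case. Theorem 6.5 of \cite{DJ1} states Proposition \ref{pverma} for all
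simple $V$, and refers to the proof of \cite[Theorem 3.4]{DJ2}. Simplicity
enters only through \cite[Lemma 6.2]{DJ1}, which says that $L(U)(n)\ne0$
for all large $n$, and from which Lemmas 6.3 and 6.4 there are deduced.
This property is not enough, even for $g=1$.

\begin{example}\label{ex}
Let $\Lambda$ be the root lattice $D_8$, and put $\lambda=(1,0,\dots,0)$
and $\mu=(\frac12,\dots,\frac12)$. The lattice vertex operator algebra
$V_\Lambda$ is rational. Its irreducible modules correspond to the cosets
of $0,\mu,\lambda,\lambda+\mu$ and have lowest weights $0,1,\frac12,1$, and
fusion is addition of cosets (\cite{D}, \cite{DL}, \cite{DLM1}). Put
$I=V_{\Lambda+\mu}$. Let $V=V_\Lambda\oplus I$ be the vertex operator
algebra in which $I$ is an ideal with $Y(a,z)b=0$ for $a,b\in I$
\cite[Section 4.8]{LL}.

We claim that $I$ has zero image in $A(V)=A_1(V)$. Otherwise some $o(a)$
with $a\in I$ is nonzero on the degree $0$ subspace $A(V)$ of $M(A(V))$.
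Decompose $M(A(V))$ into irreducible $V_\Lambda$-modules. Then $o(a)$ has a
nonzero component from the lowest weight space of a summand $W_1$ to that
of a summand $W_2$. By the fusion rules the cosets of $W_1$ and $W_2$
differ by $\mu$, so their lowest weights are $\{0,1\}$ or
$\{\frac12,1\}$. This is impossible, because $o(a)$ commutes with $L(0)$.

Hence $A(V)\cong A(V_\Lambda)$ is semisimple. The irreducible admissible
$V$-modules are the four modules above, with $I$ acting as zero. They are
ordinary and nonzero in every degree $n\in\Z_+$. Nevertheless $M(\C\1)$ is
reducible, since it maps onto $V$, which has the nonzero proper submodule
$I$.
\end{example}

The faulty step in the proof of \cite[Theorem 3.4]{DJ2} treats
$\mathfrak a\otimes_{A_n(V)}L(U)(n)$ as a submodule of $L(U)(n)$, for
certain ideals $\mathfrak a$ of the higher Zhu algebra $A_n(V)$. The
multiplication map from this tensor product need not be injective.

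The algebra in Example \ref{ex} is not simple, so it refutes the argument
and not the statement. By Proposition \ref{pred}, the main theorem of
\cite{DJ1} is equivalent to the claim that (a) and (b) imply (c) for every
simple $V$. We have proved this when $V$ is strongly finite, and we leave
the general case open.

\end{document}
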